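\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\vc{u}}
\newcommand{\vrB}{\vr_B}
\newcommand{\vtB}{\vt_B}
\newcommand{\vuB}{\vu_B}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\Do}{\mathbb{D}^0_x}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\D}{\,{\rm d}}
\newcommand{\Ov}[1]{\overline{#1}}
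\newcommand{\ep}{\varepsilon}
\newcommand{\esup}{\operatorname*{ess\,sup}}

\title{Navier--Stokes--Fourier system with prescribed boundary temperature and radiative heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence of weak solutions to the compressible Navier--Stokes--Fourier system in a bounded domain of $R^d$, $d=2,3$, with large non-homogeneous Dirichlet data for the velocity and the temperature. The heat conductivity may grow like $\vt^3$ and the viscosity like $\vt^\Lambda$, $\frac25<\Lambda\le 1$, as in the classical theory of thermally insulated fluids. For a non-constant boundary temperature, the earlier existence theorem required a conductivity growing faster than $\vt^6$ and a linearly growing viscosity. As in that theorem, we assume the Third law of thermodynamics. The main tool is an extension of the boundary temperature that is built from the dissipation of the solution itself.
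\end{abstract}

\section{Introduction}
\label{I}

The \emph{Navier--Stokes--Fourier system} for the density $\vr$, the velocity $\vu$ and the absolute temperature $\vt$ of a gas reads
\begin{equation}\label{i1}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=\Div\bS+\vr\vc g,\\
\partial_t(\vr e)+\Div(\vr e\vu)+\Div\vc q&=\bS:\Ds\vu-p\,\Div\vu .
\end{aligned}
\end{equation}
The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\vt)$ linked by Gibbs' equation $\vt Ds=De+pD(1/\vr)$. The viscous stress and the heat flux are
\begin{equation}\label{i2}
\bS=2\mu(\vt)\Do\vu+\eta(\vt)\Div\vu\,\mathbb I,\qquad \vc q=-\kappa(\vt)\Grad\vt ,
\end{equation}
where $\Ds\vu$ is the symmetric gradient and $\Do\vu$ its traceless part. The gas fills a bounded domain $\Omega\subset R^d$, $d=2,3$, with outer normal $\vc n$, and we prescribe
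\begin{equation}\label{i3}
\vu=\vuB,\quad \vt=\vtB\quad\mbox{on }\partial\Omega,\qquad
\vr=\vrB\quad\mbox{on }\Gamma_{\rm in}=\{(t,x)\in[0,T]\times\partial\Omega\ |\ \vuB\cdot\vc n<0\}.
\end{equation}

The theory of weak solutions depends on the growth of the transport coefficients,
\[
\mu(\vt)\approx 1+\vt^\Lambda,\qquad \kappa(\vt)\approx 1+\vt^\beta .
\]
Radiative heat transport gives $\beta=3$, and the hard sphere model of kinetic theory gives $\Lambda=\frac12$. For an insulated container, Feireisl and Novotn\'y \cite{FN09} constructed global solutions when $\beta=3$ and $\frac25<\Lambda\le1$. They later treated in/outflow with a prescribed heat flux \cite{FN21}. The conditions \eqref{i3} were first handled by Chaudhuri and Feireisl \cite{CF}, who introduced the notion of weak solution used here; see also the monograph \cite{FN22}. If $\vtB$ is not constant, their existence theorem needs the Third law of thermodynamics together with
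\begin{equation}\label{i4}
\Lambda=1,\qquad \beta>6 .
\end{equation}
The same restrictions appear in the studies of long time behaviour \cite{FK,FSG}. As far as we know, they have not been relaxed for the evolutionary problem. For steady flows we refer to \cite{GP,KPPS}.

The source of \eqref{i4} is a single term. The energy estimate of \cite{CF} uses a positive extension $\tvt$ of $\vtB$, and it contains the integral of $\vr s\,\vu\cdot\Grad\tvt$, where $\vr s\gtrsim\vt^3$ because of radiation. For a fixed $\tvt$ and $\Lambda=1$, this integral has degree $\frac12+\frac3\beta$ with respect to the dissipation, and the degree is less than one only if $\beta>6$.

We remove the restriction \eqref{i4}. Theorem \ref{TE} below provides global weak solutions for arbitrarily large data in each of the following cases:
\begin{itemize}
\item {\bf Radiative conductivity.} $\beta=3$ and $\frac25<\Lambda\le1$. This is the whole range of \cite{FN09}. It contains the range in which weak--strong uniqueness is proved in \cite{CF}.
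\item {\bf Faster growth.} $\beta\ge3$, $0\le\Lambda\le1$ and $\beta>5(1-\Lambda)$. Constant viscosities are admissible when $\beta>5$.
\item {\bf Slower growth.} $2\le\beta<3$ and $0\le1-\Lambda\le\beta\frac{\beta-2}{\beta+2}$. Thus every $\beta\ge2$ is admissible when $\Lambda=1$.
\end{itemize}
We keep the Third law, which we have not been able to remove; see Remark \ref{RL}.

The idea is to let $\tvt$ depend on the solution. We cover the boundary layer by space--time Whitney cylinders and call a cylinder bad if it carries much dissipation. The function $\tvt$ is constant on the bad cylinders and away from the boundary. Three facts make this choice effective. There are few bad cylinders. In a good cylinder, the entropy inequality bounds its own convective flux in terms of the heat flux and the density. Finally, the momentum equation prevents the density from accumulating at the boundary.

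Extensions supported in a thin layer go back to Hopf \cite{Ho} and underlie the background method of Doering and Constantin \cite{DC}. Sorting cylinders by their dissipation is familiar from Caffarelli, Kohn and Nirenberg \cite{CKN}, and Vasseur and Yang \cite{VY} used a decomposition of this kind at the boundary of an incompressible flow. Testing the momentum equation by a function of the distance to the boundary is also a known device, see Kuku\v cka \cite{Ku}.

Section \ref{w} contains the hypotheses and the weak formulation. The new estimate is proved in Section \ref{A}. In Section \ref{E} we combine it with the compactness method of \cite{Li,Fe,FN09} to obtain the existence theorem.

\section{Weak formulation}
\label{w}

We write $L^aL^b$ for $L^a(0,T;L^b(\Omega))$, and similarly for Sobolev spaces. The measures $\D x$, $\D t$ and the surface measure are omitted from integrals.

\subsection{Constitutive relations}

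We use the equation of state of \cite{FN09,CF}. With $Z=\vr/\vt^{3/2}$ and $a>0$,
\begin{equation}\label{w1}
p=\vt^{\frac52}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{\frac52}P(Z)+a\vt^4,\qquad \vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 .
\end{equation}
The function $P\in C^1[0,\infty)$ satisfies
\begin{equation}\label{w2}
P(0)=0,\quad P'>0\mbox{ on }[0,\infty),\quad 0<\frac53P(Z)-P'(Z)Z\le CZ\mbox{ for }Z>0,\quad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0 .
\end{equation}
The function $\mathcal S$ is determined by Gibbs' equation and the Third law:
\begin{equation}\label{w3}
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-P'(Z)Z}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{equation}
It follows that $cZ^{5/3}\le P\le C(Z+Z^{5/3})$, $P'\ge cZ^{2/3}$ and $0<\mathcal S\le C(1+\log^+(1/Z))$. Since $\vr\log^+(1/Z)\le\vt^{3/2}$, we obtain
\begin{equation}\label{w4}
\begin{gathered}
c(\vr^{\frac53}+\vt^4)\le p,\ \vr e\le C(1+\vr^{\frac53}+\vt^4),\qquad \partial_\vr p\ge c\vr^{\frac23},\\
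c\vt^3\le\vr s\le C(1+\vr+\vt^3).
\end{gathered}
\end{equation}

The transport coefficients belong to $C^1[0,\infty)$ and satisfy
\begin{equation}\label{w5}
\begin{gathered}
c(1+\vt^\Lambda)\le\mu(\vt)\le C(1+\vt^\Lambda),\qquad |\mu'(\vt)|\le C,\qquad 0\le\eta(\vt)\le C(1+\vt^\Lambda),\\
c(1+\vt^\beta)\le\kappa(\vt)\le C(1+\vt^\beta).
\end{gathered}
\end{equation}
The three cases listed in the introduction are summarized by
\begin{equation}\label{w6}
0\le\Lambda\le1,\qquad \beta\ge2,\qquad \frac{1-\Lambda}{\beta}<\frac15,\qquad \frac{1-\Lambda}{\beta}\le\frac{\beta-2}{\beta+2}.
\end{equation}

\subsection{Data}

The domain $\Omega$ is bounded and of class $C^3$, and $T>0$ is arbitrary. We assume
\begin{equation}\label{w7}
\begin{gathered}
\vrB,\ \vtB,\ \vuB\in C^2([0,T]\times R^d),\qquad \vrB>0,\quad\vtB>0,\qquad \vc g\in L^\infty((0,T)\times\Omega),\\
\vr_0>0,\quad\vt_0>0,\qquad \int_\Omega\big(\vr_0|\vu_0|^2+\vr_0^{\frac53}+\vt_0^4\big)<\infty .
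\end{gathered}
\end{equation}
In the formulas below, the values at $t=0$ are those given by $(\vr_0,\vt_0,\vu_0)$. In boundary integrals, $\vr$ stands for $\vrB$ where $\vuB\cdot\vc n<0$, and for the outflow trace of the density where $\vuB\cdot\vc n>0$.

\subsection{Mass, momentum and entropy}

The equation of continuity means that
\begin{equation}\label{w8}
\Big[\int_\Omega\vr\varphi\Big]_{t=0}^{t=\tau}+\int_0^\tau\!\!\int_{\partial\Omega}\varphi\vr\,\vuB\cdot\vc n=\int_0^\tau\!\!\int_\Omega\vr(\partial_t\varphi+\vu\cdot\Grad\varphi)
\end{equation}
for all $\tau\in[0,T]$ and $\varphi\in C^1([0,T]\times\Ov\Omega)$. Its renormalized form is
\begin{equation}\label{w9}
\int_0^T\!\!\int_\Omega\Big[b(\vr)(\partial_t\varphi+\vu\cdot\Grad\varphi)+\big(b(\vr)-\vr b'(\vr)\big)\varphi\,\Div\vu\Big]=\int_{\Gamma_{\rm in}}\varphi\, b(\vrB)\vuB\cdot\vc n-\int_\Omega b(\vr_0)\varphi(0).
\end{equation}
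Here $b\in C^1[0,\infty)$ has a compactly supported derivative, and $\varphi\in C^1([0,T]\times\Ov\Omega)$ vanishes near $t=T$ and near $([0,T]\times\partial\Omega)\setminus\Gamma_{\rm in}$.

The momentum equation means that
\begin{equation}\label{w10}
\Big[\int_\Omega\vr\vu\cdot\bfphi\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\int_\Omega\Big[\vr\vu\cdot\partial_t\bfphi+(\vr\vu\otimes\vu+p\mathbb I-\bS):\Grad\bfphi+\vr\vc g\cdot\bfphi\Big]
\end{equation}
for all $\tau\in[0,T]$ and $\bfphi\in C^1_c([0,T]\times\Omega;R^d)$.

We denote the entropy production rate by
\[
\sigma=\frac{2\mu(\vt)}{\vt}|\Do\vu|^2+\frac{\eta(\vt)}{\vt}|\Div\vu|^2+\frac{\kappa(\vt)}{\vt^2}|\Grad\vt|^2 .
\]
The entropy inequality means that, for all $0\le\varphi\in C^1_c([0,T)\times\Omega)$,
\begin{equation}\label{w11}
-\int_\Omega(\vr s\varphi)(0)-\int_0^T\!\!\int_\Omega\Big[\vr s(\partial_t\varphi+\vu\cdot\Grad\varphi)+\frac{\vc q}{\vt}\cdot\Grad\varphi\Big]\ge\int_0^T\!\!\int_\Omega\varphi\sigma .
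\end{equation}

\subsection{Ballistic energy}

A \emph{test temperature} is a positive function $\tvt\in C^1([0,T]\times\Ov\Omega)$ equal to $\vtB$ on $\partial\Omega$. Put
\begin{gather*}
E_{\tvt}=\tfrac12\vr|\vu-\vuB|^2+\vr e-\tvt\vr s,\qquad F_B(\vr)=\vr e(\vr,\vtB)-\vtB\vr s(\vr,\vtB),\\
R_0=(\bS-p\mathbb I):\Ds\vuB+\vr(\vu-\vuB)\cdot(\vc g-\partial_t\vuB-\vu\cdot\Grad\vuB),\\
R(\tvt)=\vr s(\partial_t\tvt+\vu\cdot\Grad\tvt)+\frac{\vc q}{\vt}\cdot\Grad\tvt .
\end{gather*}
The ballistic energy inequality requires that, for every test temperature and all $0\le\psi\in C^1_c[0,T)$,
\begin{equation}\label{w12}
-\psi(0)\int_\Omega E_{\tvt}(0)-\int_0^T\!\psi'\!\int_\Omega E_{\tvt}+\int_0^T\!\psi\Big[\int_{\partial\Omega}F_B(\vr)\vuB\cdot\vc n+\int_\Omega\tvt\sigma\Big]\le\int_0^T\!\psi\int_\Omega\big(R_0-R(\tvt)\big).
\end{equation}

\subsection{Weak solutions}

\begin{Definition}[Weak solution]\label{D}
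A trio $(\vr,\vt,\vu)$ with $\vr\ge0$ and $\vt>0$ a.e.\ is a \emph{weak solution} of \eqref{i1}--\eqref{i3} if it satisfies \eqref{w8}--\eqref{w12}, all the integrals being finite, and
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^{\frac53}(\Omega)),\qquad \vr\vu\in C_{\rm weak}([0,T];L^{\frac54}(\Omega)),\qquad \vr|\vu|^2\in L^\infty L^1,\\
\vt\in L^\infty L^4,\qquad \vt-\vtB\in L^2W^{1,2}_0,\qquad \log\vt\in L^2W^{1,2},\qquad \vu-\vuB\in L^2W_0^{1,\frac8{5-\Lambda}},\\
\sigma\in L^1L^1,\qquad \int_0^T\!\!\int_{\partial\Omega}\vr^{\frac53}\,|\vuB\cdot\vc n|<\infty .
\end{gather*}
\end{Definition}

This is the definition of \cite{CF}, with the renormalized equation and the natural energy bounds made explicit. Our starting point is the following result.

\begin{Theorem}[Chaudhuri and Feireisl {\cite[Theorem 4.2]{CF}}]\label{TCF}
Assume \eqref{w1}--\eqref{w3}, \eqref{w5} and \eqref{w7}, with $\Lambda=1$ and $\beta>6$. Then a weak solution exists in $(0,T)\times\Omega$.
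\end{Theorem}

The identity \eqref{w9} is not displayed in \cite{CF}, but it is part of the construction. The solutions are limits of approximations with square integrable densities. These are renormalized by \cite{DL,CJN}, and the property passes to the limit by the argument recalled in Section \ref{Ed}. For impermeable boundaries, the theorem is quoted in renormalized form in \cite{FSG}. We use \eqref{w9} only in Section \ref{E}.

\section{{\it A priori} bounds}
\label{A}

Assume \eqref{w1}--\eqref{w3} and \eqref{w5}--\eqref{w7}. For $0<\delta\le1$ set
\begin{equation}\label{a1}
\mu_\delta(\vt)=\mu(\vt)+\delta\vt,\qquad \kappa_\delta(\vt)=\kappa(\vt)+\delta\vt^{\beta_1},\qquad \beta_1=\max\{\beta,7\}.
\end{equation}
The coefficients $(\mu_\delta,\eta,\kappa_\delta)$ are covered by Theorem \ref{TCF}. In this section $(\vr,\vt,\vu)$ is any weak solution of the corresponding problem, and $\bS$, $\vc q$, $\sigma$ are formed with these coefficients. In particular, $\vu-\vuB\in L^2W^{1,2}_0$. Define
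\[
\mathcal E(t)=1+\int_\Omega\big(\vr|\vu|^2+\vr^{\frac53}+\vt^4\big)(t),\qquad N(\tau)=\esup_{0<t<\tau}\mathcal E(t)+\int_0^\tau\!\!\int_\Omega\sigma .
\]
The quantity $N(T)$ is finite, and we want to bound it independently of $\delta$.

We fix $\tau\in(0,T)$ that is a Lebesgue point of $\vr$, $\vr s$, $\vr e$, $\vr\vu$ and $\vr|\vu|^2$, viewed as $L^1(\Omega)$-valued functions of time. We write $N=N(\tau)\ge1$. The symbol $\iint_M$ denotes the integral over $M\cap((0,\tau)\times\Omega)$. Constants may depend on the data and on $T$. They do not depend on $\delta$, $\tau$ or the solution, and any other dependence is indicated.

Let $\ell(x)={\rm dist}(x,\partial\Omega)$. Choose $\ell_0\le1$ such that $\ell$ is of class $C^2$, and normal coordinates are regular, in the collar $\{x\in\Ov\Omega\ |\ \ell\le\ell_0\}$.

\subsection{Dissipation near the boundary}

Let $\Ov\vt=\max\{1,\max_{[0,T]\times\Ov\Omega}\vtB\}$ and
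\[
W=\int_{\Ov\vt}^{\max\{\vt,\Ov\vt\}}\frac{\sqrt{\kappa_\delta(z)}}{z}\D z .
\]
Then $W\in L^2W_0^{1,2}$ and $|\Grad W|^2\le\sigma$. If $\vt\ge2\Ov\vt$, integration over $(\vt/2,\vt)$ gives $W\ge c\sqrt{\kappa_\delta(\vt)}$. Together with Hardy's inequality, this yields
\begin{equation}\label{a2}
\vt^\beta+\delta\vt^{\beta_1}+\kappa_\delta(\vt)\le C(1+W^2),\qquad \iint\frac{W^2}{\ell^2}\le CN .
\end{equation}
From the form of $\sigma$ we also read off
\begin{equation}\label{a3}
\begin{gathered}
|\Do\vu|\le C(1+\vt)^{\frac{1-\Lambda}2}\sigma^{\frac12}\le C(1+W)^{\frac{1-\Lambda}\beta}\sigma^{\frac12},\\
|\bS|\le C(1+\vt)\sigma^{\frac12},\qquad \frac{|\vc q|}{\vt}\le\big(\kappa_\delta(\vt)\sigma\big)^{\frac12}.
\end{gathered}
\end{equation}
Set
\begin{equation}\label{a4}
\beta_0=\min\{\beta,3\},\qquad r=1+\frac2{\beta_0}\in\Big[\frac53,2\Big].
\end{equation}
By \eqref{w6}, $\frac{1-\Lambda}{\beta}\le\frac{\beta_0-2}{\beta_0+2}=\frac{2-r}{r}$.

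\begin{Lemma}\label{L1}
There is a function $H\ge0$ on $(0,\tau)\times\{\ell<\ell_0\}$ with $\iint_{\{\ell<\ell_0\}}H\le CN$ such that, almost everywhere,
\begin{align}
|\vu|^r+\ell^r|\Grad\vu|^r+W^2+\ell^2|\Grad W|^2&\le C(1+\ell^2H),\label{a5}\\
|\bS|+\frac{|\vc q|}{\vt}&\le C(H^{\frac12}+\ell H).\label{a6}
\end{align}
\end{Lemma}

\begin{proof}
Extend $\vc v=\vu-\vuB$ by zero outside $\Omega$. By \eqref{a3} we can split $\Do\vc v=\mathbb F_1+\mathbb F_2$, with both terms supported in $\Ov\Omega$ and
\[
|\mathbb F_1|\le C(1+\sigma^{\frac12}),\qquad |\mathbb F_2|\le C\sigma^{\frac12}W^{\frac{2-r}r}.
\]
Young's inequality gives $\ell^{r-2}|\mathbb F_2|^r\le C(\sigma+W^2/\ell^2)$.

The operator $\Div\Do=\frac12\Delta_x+(\frac12-\frac1d)\Grad\Div$ is elliptic. Hence $\Grad\vc v=\mathcal K[\Do\vc v]$ in $R^d$, where $\mathcal K$ is a Fourier multiplier with a smooth symbol, homogeneous of degree zero. Since $-1<r-2\le0$, the function $\ell^{r-2}$ is a Muckenhoupt $A_1$ weight on $R^d$. Therefore $\mathcal K$ is bounded both on $L^2$ and on $L^r(\ell^{r-2}\D x)$, see \cite[Chapter V]{St}. For $\mathbb G_i=\mathcal K[\mathbb F_i]$ we obtain
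\[
\Grad\vc v=\mathbb G_1+\mathbb G_2,\qquad \iint\big(|\mathbb G_1|^2+\ell^{r-2}|\mathbb G_2|^r\big)\le CN .
\]

For $x$ in the collar, let $v_i(t,x)$ be the integral of $|\mathbb G_i(t,\cdot)|$ along the normal segment from $\partial\Omega$ to $x$. Then $|\vc v|\le v_1+v_2$. Hardy's inequality
\[
\int_0^{\ell_0}\Big(\int_0^zf\Big)^k\frac{\D z}{z^2}\le k^k\int_0^{\ell_0}f^kz^{k-2}\D z,\qquad f\ge0,
\]
with $k=2$ and $k=r$, shows that $(v_1^2+v_2^r)/\ell^2$ has integral at most $CN$. We take
\[
H=\sigma+|\mathbb G_1|^2+\ell^{r-2}|\mathbb G_2|^r+\frac{W^2+v_1^2+v_2^r}{\ell^2}.
\]
Then \eqref{a5} follows from $z^r\le1+z^2$. As $\beta\ge2$, \eqref{a2} and \eqref{a3} bound the left--hand side of \eqref{a6} by $C(1+W)\sigma^{1/2}$, which proves \eqref{a6}.
\end{proof}

\subsection{Pressure near the boundary}

\begin{Lemma}\label{L2}
For $0<h\le\ell_0/3$,
\begin{equation}\label{a7}
\iint_{\{h\le\ell\le2h\}}\big(p+\vr|\vu\cdot\Grad\ell|^2\big)\le CNh^{\frac12}.
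\end{equation}
\end{Lemma}

\begin{proof}
Let $\Phi$ be smooth and non-decreasing, with $\Phi=0$ on $[0,\frac12]$, $\Phi'\ge1$ on $[1,2]$, and $\Phi$ constant on $[3,\infty)$. Let $\vc N\in C^1(\Ov\Omega;R^d)$ equal $\Grad\ell$ in the collar. The field $\bfphi=\Phi(\ell/h)\vc N$ is admissible in \eqref{w10}, and
\[
\Grad\bfphi=h^{-1}\Phi'(\ell/h)\Grad\ell\otimes\Grad\ell+\Phi(\ell/h)\Grad\vc N .
\]
The terms of \eqref{w10} without the factor $h^{-1}$ are bounded by $CN$. Hence, by \eqref{a6},
\[
\iint\Phi'(\ell/h)\big(p+\vr|\vu\cdot\Grad\ell|^2\big)\le ChN+C\iint_{\{\ell<3h\}}|\bS|\le C\big(hN+(hN)^{\frac12}\big).\qedhere
\]
\end{proof}

\subsection{Entropy flux in a good cylinder}

Consider the cylinders
\[
Q=(t_Q-h_Q,t_Q+h_Q)\times B(x_Q,h_Q),\qquad x_Q\in\Omega,\quad h_Q=\tfrac14\ell(x_Q).
\]
Let $Q^*$ be the concentric cylinder of twice the size, so that $2h_Q<\ell<6h_Q$ in $Q^*$. By Vitali's lemma, there is a family of such cylinders that covers $R\times\Omega$, while the concentric cylinders of one fifth the size are disjoint. If two doubles $Q^*$ intersect, their sizes are comparable. Hence each double meets a bounded number of others.

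Given $0<h_0\le\ell_0/6$, let $\mathcal W$ consist of those members of the family that meet $[0,\tau]\times\{\ell\le h_0\}$. For $Q\in\mathcal W$ we have $h_Q\le h_0/3$ and $\ell<2h_0$ in $Q^*$. Choose $\phi_Q\in C^1_c(Q^*)$ with $0\le\phi_Q\le1$, $\phi_Q=1$ in $Q$ and $|\nabla_{t,x}\phi_Q|\le C/h_Q$.

Let $\lambda\ge1$. We call $Q\in\mathcal W$ \emph{good} if
\begin{equation}\label{a8}
\iint_{Q^*}H\le\lambda h_Q^{d-1},
\end{equation}
and \emph{bad} otherwise. Finally, put
\begin{gather*}
A=\vr(s+1),\qquad \mathcal F=A(1+|\vu|)+\frac{|\vc q|}{\vt},\\
A_Q=\int_\Omega(A\phi_Q^3)(\tau),\qquad Y_Q=\Big(h_Q^{-d-1}\iint_{Q^*}\vr^{\frac53}\Big)^{\frac35}.
\end{gather*}
By \eqref{w4},
\begin{equation}\label{a9}
c(\vr+\vt^3)\le A\le C(1+\vr+\vt^3).
\end{equation}

\begin{Lemma}\label{L3}
If $Q$ is good, then
\begin{equation}\label{a10}
\iint_Q\mathcal F\le h_QA_Q+2\iint_{Q^*}\frac{|\vc q|}{\vt}+C(\lambda)h_Q^{d+1}(1+Y_Q).
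\end{equation}
\end{Lemma}

\begin{proof}
Write $h=h_Q$ and $\phi=\phi_Q$. We rescale $Q^*$ to $(-2,2)\times B(0,2)$, leaving the values of all functions unchanged. The norms in this proof refer to the rescaled variables and to the times corresponding to $(0,\tau)$. Set
\[
X=\|\phi^3A\|_{L^\infty L^1},\qquad I=\|\phi^2A(1+|\vu|)\|_{L^1L^1},\qquad K=h^{-d}A_Q+h^{-d-1}\iint_{Q^*}\frac{|\vc q|}{\vt}.
\]
These quantities are finite. We test \eqref{w8} and \eqref{w11} by $\phi^3$ on the time interval $(t,\tau)$ and add the results. Since $\sigma\ge0$, for a.a.\ $t<\tau$ we get
\[
\int_\Omega(A\phi^3)(t)\le A_Q+\frac Ch\iint_{Q^*}\phi^2\mathcal F .
\]
Therefore
\begin{equation}\label{a11}
X\le C(K+I).
\end{equation}

By \eqref{a5} and \eqref{a8}, $\|\vu\|_{L^rW^{1,r}}+\|W\|_{L^2W^{1,2}}\le C(\lambda)$. The Sobolev embeddings of dimension three also hold for $d=2$. With \eqref{a2} they give
\[
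\|1+|\vu|\|_{L^rL^{r^*}}+\|\vt\|_{L^{\beta_0}L^{3\beta_0}}\le C(\lambda),\qquad \frac1{r^*}=\frac1r-\frac13=\frac{2(\beta_0-1)}{3(\beta_0+2)} .
\]
Define
\[
\theta_1=\frac{2\beta_0}{3(\beta_0+2)},\qquad\theta_2=\frac{5(\beta_0-1)}{3(\beta_0+2)} .
\]
Both numbers lie in $[\frac13,\frac23]$, so $\phi^2\le\phi^{3(1-\theta_i)}$. Moreover, $\theta_1(1-\frac1{\beta_0})=\frac25\theta_2=\frac1{r^*}$. By H\"older's inequality and \eqref{a9}, at almost every time,
\[
\|\phi^2\vt^3\|_{L^{(r^*)'}}\le CX^{1-\theta_1}\|\vt\|_{L^{3\beta_0}}^{3\theta_1},\qquad
\|\phi^2\vr\|_{L^{(r^*)'}}\le CX^{1-\theta_2}\|\vr\|_{L^{5/3}}^{\theta_2}.
\]
As $r'=\frac{\beta_0+2}2$, we have $3\theta_1r'=\beta_0$ and $\theta_2r'\le\frac53$. We may therefore take the $L^{r'}$ norm in time, and we find
\[
I\le C(\lambda)\big(1+X^{1-\theta_1}+X^{1-\theta_2}Y_Q^{\theta_2}\big).
\]
The right--hand side is sublinear in $X$. Young's inequality and \eqref{a11} yield $I\le\frac12(K+I)+C(\lambda)(1+Y_Q)$. Multiplying by $2h^{d+1}$ we obtain \eqref{a10}.
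\end{proof}

\subsection{Choice of the test temperature}

Let $\underline\vt=\min\{1,\min_{[0,T]\times\Ov\Omega}\vtB\}$.

\begin{Proposition}\label{P}
For every $\ep>0$ there is a test temperature $\tvt$, depending on $\tau$ and on the solution, such that
\[
\underline\vt\le\tvt\le\Ov\vt,\qquad \iint|R(\tvt)|\le\ep N+C(\ep).
\]
\end{Proposition}

\begin{proof}
Let $J\ge1$ be an integer. We shall fix $J$ first and $h_0$ afterwards, both in terms of $\ep$ and the data only.

\medskip\noindent{\bf Step 1. The threshold.}
Let $M(\lambda)$ be the sum of $h_Q^{d-1}$ over the cylinders that are bad for the threshold $\lambda$. For a fixed $Q$, the sum of those numbers $2^jh_Q^{d-1}$ that are smaller than $\iint_{Q^*}H$ is at most $2\iint_{Q^*}H$. By bounded overlap,
\[
\sum_{j=1}^J2^jM(2^j)\le2\sum_{Q\in\mathcal W}\iint_{Q^*}H\le CN .
\]
Hence we can select $\lambda\in\{2,4,\dots,2^J\}$ with
\begin{equation}\label{a12}
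\lambda M(\lambda)\le\frac{CN}{J}.
\end{equation}
Constants that depend on $\lambda$ are now bounded by constants $C(J)$.

\medskip\noindent{\bf Step 2. The cut--off function.}
Fix a smooth non-increasing function $\Psi$ with $\Psi=1$ on $[0,\frac12]$ and $\Psi=0$ on $[1,\infty)$. Define
\[
\chi=\Psi(\ell/h_0)\prod_{Q\ {\rm bad}}(1-\phi_Q).
\]
The product is locally finite in $R\times\Omega$, and $|\nabla_{t,x}\chi|\le C/\ell$. Both $\chi$ and its gradient vanish in every bad cylinder and for $\ell\ge h_0$.

Let $\mathcal G$ be the family of good cylinders. Let $\mathcal G_0\subset\mathcal G$ consist of those that meet $\{h_0/2\le\ell\le h_0\}$, and $\mathcal G_1\subset\mathcal G$ of those that meet the double of a bad cylinder. Then
\begin{equation}\label{a13}
\iint\mathcal F\big(\chi+|\nabla_{t,x}\chi|\big)\le\sum_{Q\in\mathcal G}\iint_Q\mathcal F+C\sum_{Q\in\mathcal G_0\cup\mathcal G_1}\frac1{h_Q}\iint_Q\mathcal F .
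\end{equation}

We estimate the sums by Lemma \ref{L3}. Bounded overlap, \eqref{a9} and H\"older's inequality give
\[
\sum_{Q\in\mathcal W}A_Q\le CN^{\frac34},\qquad \sum_{Q\in\mathcal W}h_Q^{d+1}(1+Y_Q)\le CN^{\frac35}.
\]
From \eqref{a6} and \eqref{a8} we get
\[
\iint_{\{\ell<2h_0\}}\frac{|\vc q|}{\vt}\le C(N^{\frac12}+h_0N),\qquad \frac1{h_Q}\iint_{Q^*}\frac{|\vc q|}{\vt}\le C\lambda h_Q^{d-1}\quad\mbox{for }Q\in\mathcal G .
\]
Thus the first sum in \eqref{a13} is at most $Ch_0N+C(J)N^{3/4}$. The family $\mathcal G_0$ has at most $C(h_0)$ members, all with $h_Q\ge h_0/10$, so it contributes at most $C(J,h_0)N^{3/4}$.

Each bad cylinder gives rise to a bounded number of members of $\mathcal G_1$, of comparable size. Hence $\sum_{\mathcal G_1}h_Q^{d-1}\le CM(\lambda)$, and \eqref{a12} yields
\[
\sum_{Q\in\mathcal G_1}\frac1{h_Q}\iint_Q\mathcal F\le CN^{\frac34}+\frac{CN}{J}+C(J)h_0N+C(J)\sum_{Q\in\mathcal G_1}h_Q^dY_Q .
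\]
For the last sum we use the momentum equation. Let $h=2^{-j}h_0$, $j\ge1$. At most $CNh^{1-d}$ members of $\mathcal G_1$ satisfy $h/2<h_Q\le h$, and their doubles lie in $\{h<\ell<6h\}$. By H\"older's inequality and Lemma \ref{L2},
\[
\sum_{\substack{Q\in\mathcal G_1\\ h/2<h_Q\le h}}h_Q^dY_Q\le Ch^d\big(Nh^{1-d}\big)^{\frac25}\big(h^{-d-1}Nh^{\frac12}\big)^{\frac35}=CNh^{\frac1{10}} .
\]
This is summable in $j$. Altogether,
\begin{equation}\label{a14}
\iint\mathcal F\big(\chi+|\nabla_{t,x}\chi|\big)\le\Big(\frac CJ+C(J)h_0^{\frac1{10}}\Big)N+C(J,h_0)N^{\frac34}.
\end{equation}

\medskip\noindent{\bf Step 3. The boundary values.}
Bad cylinders may accumulate at the boundary, so we modify $\chi$ in a last thin layer. For $0<h<h_0/2$ set
\[
\chi_h=\chi+(1-\chi)\Psi(\ell/h),\qquad \tvt_h=1+\chi_h(\vtB-1).
\]
As $\chi_h=1$ near $\partial\Omega$, the function $\tvt_h$ is a test temperature, and $\underline\vt\le\tvt_h\le\Ov\vt$. Let $\Sigma_h$ be the subset of $(0,\tau)\times\Omega$ where $h/2\le\ell\le h$ and $\chi\ne1$. Then
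\begin{equation}\label{a15}
\iint|R(\tvt_h)|\le C\iint\mathcal F\big(\chi+|\nabla_{t,x}\chi|\big)+C\iint_{\{\ell<h\}}\mathcal F+\frac Ch\iint_{\Sigma_h}\Big(A|\vu\cdot\Grad\ell|+\frac{|\vc q|}{\vt}\Big).
\end{equation}
We claim that the last two terms tend to zero as $h\to0$, for the fixed solution under consideration. The rate may depend on $\delta$ and on the solution. For the first of them the claim follows from $\mathcal F\in L^1L^1$.

The set $\Sigma_h$ is covered by doubles of bad cylinders with $h_Q<h/2$. Each of these satisfies $|Q^*|\le Ch^2\iint_{Q^*}H$. Hence
\[
|\Sigma_h|\le Ch^2\iint_{\{\ell<3h\}}H=o(h^2).
\]
Both $W/\ell$ and $(\vu-\vuB)/\ell$ are square integrable, and $\vt^6\le C(\delta)(1+W^2)$. Consequently,
\[
\iint_{\Sigma_h}\big(1+\vt^6+|\vu|^2\big)=o(h^2),\qquad\mbox{whence}\qquad \iint_{\Sigma_h}(1+\vt^3)|\vu|=o(h^2).
\]
By \eqref{a6},
\[
\iint_{\Sigma_h}\frac{|\vc q|}{\vt}\le C|\Sigma_h|^{\frac12}N^{\frac12}+Ch\iint_{\{\ell<h\}}H=o(h).
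\]
Finally, H\"older's inequality and Lemma \ref{L2} give
\[
\iint_{\Sigma_h}\vr|\vu\cdot\Grad\ell|\le\Big(\iint_{\Sigma_h}\vr|\vu\cdot\Grad\ell|^2\Big)^{\frac16}\Big(\iint_{\Sigma_h}\vr^{\frac53}\Big)^{\frac12}\Big(\iint_{\Sigma_h}|\vu|^2\Big)^{\frac13}\le C\big(Nh^{\frac12}\big)^{\frac23}\,o(h^{\frac23})=o(h).
\]
In view of \eqref{a9}, this proves the claim.

We now choose $J$ large, then $h_0$ small, and then $h$ so small that the last two terms of \eqref{a15} add up to at most $1$. The proposition follows from \eqref{a14}, \eqref{a15} and Young's inequality, with $\tvt=\tvt_h$.
\end{proof}

\subsection{Energy estimate}

By the choice of $\tau$, we may let $\psi$ tend to the indicator function of $[0,\tau]$ in \eqref{w12}, whatever the test temperature. We take $\tvt$ from Proposition \ref{P}. By \eqref{w4} and the bounds on $\tvt$,
\[
\int_\Omega E_{\tvt}(\tau)\ge c\,\mathcal E(\tau)-C,\qquad \int_\Omega E_{\tvt}(0)\le C,\qquad F_B(\vr)\ge c\vr^{\frac53}-C .
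\]
The inflow part of the boundary integral is given by the data. By \eqref{a3}, $\iint|R_0|\le\ep N+C(\ep)\int_0^\tau\mathcal E$. For a suitably small $\ep$ we arrive at
\[
\mathcal E(\tau)+\int_0^\tau\!\!\int_\Omega\sigma+\int_0^\tau\!\!\int_{\partial\Omega}\vr^{\frac53}|\vuB\cdot\vc n|\le\frac14N(\tau)+C\Big(1+\int_0^\tau\mathcal E\Big)\qquad\mbox{for a.a. }\tau\in(0,T).
\]
The right--hand side is non-decreasing in $\tau$, so $N(\tau)\le\frac12N(\tau)+2C(1+\int_0^\tau N)$. Since $N(\tau)$ is finite, Gronwall's lemma gives the main estimate of the paper.

\begin{Theorem}[Uniform bounds]\label{TA}
Assume \eqref{w1}--\eqref{w3} and \eqref{w5}--\eqref{w7}. There is a constant $C$, independent of $\delta\in(0,1]$, such that every weak solution with the coefficients \eqref{a1} satisfies
\[
\esup_{0<t<T}\int_\Omega\big(\vr|\vu|^2+\vr^{\frac53}+\vt^4\big)+\int_0^T\!\!\int_\Omega\sigma+\int_0^T\!\!\int_{\partial\Omega}\vr^{\frac53}|\vuB\cdot\vc n|\le C .
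\]
\end{Theorem}

\section{Existence of weak solutions}
\label{E}

Let $(\vr_\delta,\vt_\delta,\vu_\delta)$ be solutions given by Theorem \ref{TCF} for the coefficients \eqref{a1} and the data \eqref{w7}. We let $\delta\to0$ along subsequences. The method is that of Lions \cite{Li} and Feireisl \cite{Fe}, in the form developed in \cite[Chapter 3]{FN09} and, for in/outflow, in \cite{CJN,FN21}. We go through it because our range of exponents is larger. A bar denotes a weak limit, and $\iint$ now refers to $(0,T)\times\Omega$.

\subsection{Weak limits}

By Theorem \ref{TA}, the following bounds hold uniformly in $\delta$:
\begin{gather*}
\vr_\delta\in L^\infty L^{\frac53},\qquad \vr_\delta\vu_\delta\in L^\infty L^{\frac54},\qquad \vr_\delta s_\delta\in L^\infty L^{\frac43},\qquad \vt_\delta\in L^\infty L^4,\\
\vt_\delta,\ \log\vt_\delta,\ W_\delta\in L^2W^{1,2},\qquad \bS_\delta\in L^2L^{\frac43}.
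\end{gather*}
By \eqref{a2}, $\kappa_\delta(\vt_\delta)$ is bounded in $L^1L^3$. H\"older's inequality then gives
\begin{equation}\label{e1}
\iint\kappa_\delta(\vt_\delta)\vt_\delta^{\frac83}\le C,\qquad\mbox{so that}\qquad \|\vt_\delta\|_{L^\alpha L^\alpha}\le C,\quad \alpha=\beta+\frac83>4 .
\end{equation}
We insert in \eqref{a3} the bounds on $\vt_\delta$ in $L^\infty L^4$ and $L^\alpha L^\alpha$, and the bound on $W_\delta$ in $L^2L^6$. Since $\mathcal K$ is bounded on Lebesgue spaces, $\vu_\delta$ is bounded in
\begin{equation}\label{e2}
L^2W^{1,\frac8{5-\Lambda}}\cap L^mW^{1,m}\cap L^{\frac53}W^{1,\gamma},\qquad \frac1m=\frac12+\frac{1-\Lambda}{2\alpha},\qquad \frac1\gamma=\frac12+\frac{1-\Lambda}{6\beta}.
\end{equation}
Here $m>\frac85$. Moreover, $\gamma>\frac{15}8$ by \eqref{w6}, so $W^{1,\gamma}(\Omega)$ is compactly embedded in $L^k(\Omega)$ for some $k>5$.

Let $\vt$ and $\vu$ be the weak limits of $\vt_\delta$ and $\vu_\delta$. The equations \eqref{w8}--\eqref{w10} give equicontinuity in time. By the compact embedding just mentioned,
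\begin{gather*}
\vr_\delta\to\vr\ \mbox{in}\ C_{\rm weak}([0,T];L^{\frac53}),\qquad \vr_\delta\vu_\delta\to\vr\vu\ \mbox{in}\ C_{\rm weak}([0,T];L^{\frac54}),\\
b(\vr_\delta)\to\Ov{b(\vr)}\ \mbox{in}\ C_{\rm weak}([0,T];L^k)\ \mbox{for all}\ k<\infty,\\
b(\vr_\delta)\vu_\delta\to\Ov{b(\vr)}\vu\quad\mbox{and}\quad \vr_\delta\vu_\delta\otimes\vu_\delta\to\vr\vu\otimes\vu\quad\mbox{weakly in}\ L^1L^1,
\end{gather*}
for every $b$ as in \eqref{w9}.

\subsection{Temperature}

Let $0\le\phi\in C^1_c(\Omega)$. By \eqref{w11}, the functions $t\mapsto\int_\Omega\vr_\delta s_\delta\phi$ are bounded in $BV(0,T)$. Since $L^{4/3}$ is compactly embedded in $W^{-1,2}$, the sequence $\vr_\delta s_\delta$ converges strongly in $L^2W^{-1,2}$. So does $b(\vr_\delta)$. If $G$ is bounded and Lipschitz, then $G(\vt_\delta)$ is bounded in $L^2W^{1,2}$, and hence
\[
\Ov{b(\vr)G(\vt)}=\Ov{b(\vr)}\ \Ov{G(\vt)},\qquad \Ov{\vr sG(\vt)}=\Ov{\vr s}\ \Ov{G(\vt)} .
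\]
The first identity says that the Young measure of $(\vr_\delta,\vt_\delta)$ is a product $\nu\otimes\nu'$. The second then reads
\[
\iiint\big(zs(z,y_1)-zs(z,y_2)\big)\big(G(y_1)-G(y_2)\big)\D\nu(z)\D\nu'(y_1)\D\nu'(y_2)=0 .
\]
The function $\vr s$ is strictly increasing in $\vt$. Taking $G$ strictly increasing, we see that $\nu'$ is a Dirac mass. Thus $\vt_\delta\to\vt$ a.e.\ and in $L^4L^4$, and $\vt>0$ a.e.\ by the bound on $\log\vt_\delta$.

It follows that $\mu_\delta(\vt_\delta)\to\mu(\vt)$ and $\eta(\vt_\delta)\to\eta(\vt)$ in $L^4L^4$. By \eqref{e1}, $\sqrt{\kappa_\delta(\vt_\delta)}\to\sqrt{\kappa(\vt)}$ in $L^2L^2$. The quantities
\[
\sqrt{\mu_\delta(\vt_\delta)/\vt_\delta}\ \Do\vu_\delta,\qquad \sqrt{\eta(\vt_\delta)/\vt_\delta}\ \Div\vu_\delta,\qquad \sqrt{\kappa_\delta(\vt_\delta)}\,\Grad\vt_\delta/\vt_\delta
\]
are bounded in $L^2L^2$. By Egorov's theorem, they converge weakly to the same expressions formed with $\mu,\eta,\kappa,\vt,\vu$. Therefore
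\begin{equation}\label{e3}
\bS_\delta\to\bS,\quad \frac{\vc q_\delta}{\vt_\delta}\to\frac{\vc q}{\vt}\quad\mbox{weakly in }L^1L^1,\qquad \iint\varphi\sigma\le\liminf_{\delta\to0}\iint\varphi\sigma_\delta
\end{equation}
for every bounded $\varphi\ge0$.

\subsection{Pressure and effective viscous flux}

Let $\mathcal A=\Grad\Delta_x^{-1}$ and $\mathcal R=\Grad\mathcal A$ in $R^d$, and let $\xi\in C_c^\infty((0,T)\times\Omega)$. We drop the index $\delta$ for a moment. By \eqref{w9}, the function $f=\xi b(\vr)$ satisfies
\[
\partial_tf+\Div(f\vu)=f_1,\qquad f_1=b(\vr)(\partial_t\xi+\vu\cdot\Grad\xi)+\xi\big(b(\vr)-\vr b'(\vr)\big)\Div\vu .
\]
After mollification we may test \eqref{w10} by $\xi\mathcal A[f]$, which gives
\begin{align}
\iint\xi\big(pf-\bS:\mathcal R[f]\big)={}&\iint\vu\cdot\big(f\mathcal R[\xi\vr\vu]-\mathcal R[f]\xi\vr\vu\big)-\iint\xi\vr\vu\cdot\mathcal A[f_1]\nonumber\\
&-\iint\Big(\vr\vu\,\partial_t\xi+(\vr\vu\otimes\vu+p\mathbb I-\bS)\Grad\xi+\xi\vr\vc g\Big)\cdot\mathcal A[f].\label{e4}
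\end{align}

First let $b(z)$ increase to $z^\omega$, with $|b|+|zb'|\le Cz^\omega$ and $\omega>0$ small. Then $f$ is bounded in $L^\infty L^{5/(3\omega)}$. Since $\gamma>\frac{15}8$, the field $\mathcal A[f_1]$ is bounded in $L^{5/3}L^5$, and all the terms of \eqref{e4} except the first are bounded. Hence $\iint\xi^2p_\delta\vr_\delta^\omega\le C(\xi)$. Summing \eqref{a7} over dyadic layers, we also get $\iint_{\{\ell<h\}}p_\delta\le Ch^{1/2}$. With \eqref{e1} and the bound on $p_\delta$ in $L^\infty L^1$, this shows that $p_\delta$ and $\vr_\delta e_\delta$ are equi--integrable in $(0,T)\times\Omega$. In particular, \eqref{w10} holds in the limit with the pressure $\Ov p=\int p(z,\vt)\D\nu(z)$.

Next let $b=T_k$, where $T_k(z)=kT_1(z/k)$ and $T_1$ is smooth and concave, with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$. We abbreviate $\Ov{T_k}=\Ov{T_k(\vr)}$. Passing to the limit in \eqref{w9}, we find
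\begin{equation}\label{e5}
\partial_t\Ov{T_k}+\Div(\Ov{T_k}\vu)=r_k,\qquad r_k=\Ov{\big(T_k(\vr)-\vr T_k'(\vr)\big)\Div\vu},
\end{equation}
with the initial value $T_k(\vr_0)$ and the inflow value $T_k(\vrB)$. Thus \eqref{e4} also holds for the limit functions, with $\Ov p$ and $f=\xi\Ov{T_k}$.

The right--hand side of \eqref{e4} converges to its counterpart for the limit functions. In the last integral, $\mathcal A[f_\delta]$ converges uniformly. In the second, we move $\mathcal A$ onto $\xi\vr_\delta\vu_\delta$ and obtain a factor that converges strongly in $C([0,T];L^{\gamma'})$, because $\gamma'<\frac{15}7$. For the first we use the following form of the Div--Curl lemma, see \cite[Appendix]{FN09}: if $f_\delta\to f$ weakly in $L^{k_1}$ and $\vc U_\delta\to\vc U$ weakly in $L^{k_2}$, with $\frac1{k_1}+\frac1{k_2}=\frac1{k_3}<1$, then
\[
f_\delta\mathcal R[\vc U_\delta]-\mathcal R[f_\delta]\vc U_\delta\to f\mathcal R[\vc U]-\mathcal R[f]\vc U\quad\mbox{weakly in }L^{k_3}.
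\]
It applies at each time with any $k_3<\frac54$. The commutator therefore converges strongly in $L^{5/2}W^{-1,\gamma'}$, and it can be paired with $\vu_\delta$ by \eqref{e2}.

It remains to treat the viscous term. For a smooth compactly supported coefficient $\zeta$, integration by parts gives
\[
\int\zeta\,\partial_ju_i\,\mathcal R_{ij}[f]=\int\zeta f\,\Div\vu+\int\big(\partial_j\zeta\,\Div\vu-\partial_i\zeta\,\partial_ju_i\big)\mathcal A_j[f],
\]
and the last integral passes to the limit. The viscosity coefficients converge in $L^4L^4$, while $\Grad\vu_\delta$ is bounded in $L^{8/5}L^{8/5}$ and $\mathcal R[f_\delta]$ in $L^8L^8$. We may therefore replace the coefficients by fixed smooth functions, at the cost of an arbitrarily small error. We conclude that
\begin{equation}\label{e6}
\Ov{pT_k(\vr)}-\Ov p\,\Ov{T_k}=\mu_*\Big(\Ov{T_k(\vr)\Div\vu}-\Ov{T_k}\,\Div\vu\Big),\qquad \mu_*=\Big(2-\frac2d\Big)\mu(\vt)+\eta(\vt).
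\end{equation}

\subsection{Density}
\label{Ed}

We use the oscillation estimate of \cite{Fe}, written in terms of the Young measure as in \cite{LZ}. Put
\[
V_k=\Big(\int\!\!\int|T_k(z_1)-T_k(z_2)|^{\frac83}\D\nu(z_1)\D\nu(z_2)\Big)^{\frac38},\qquad U=\Big(\Ov{|\Div\vu|^{\frac85}}\Big)^{\frac58}\in L^mL^m .
\]
The left--hand side of \eqref{e6} equals
\[
\frac12\int\!\!\int\big(p(z_1,\vt)-p(z_2,\vt)\big)\big(T_k(z_1)-T_k(z_2)\big)\D\nu(z_1)\D\nu(z_2).
\]
Using $\partial_\vr p\ge c\vr^{2/3}$ on the left, and the inequalities of H\"older and Jensen on the right, we get
\begin{equation}\label{e7}
\frac{c}{\mu_*}V_k^{\frac83}\le\Ov{T_k(\vr)\Div\vu}-\Ov{T_k}\,\Div\vu\le V_kU\qquad\mbox{a.e.}
\end{equation}
Hence $V_k\le V:=C\big((1+\vt)^\Lambda U\big)^{3/5}$. By Fatou's lemma and Jensen's inequality,
\begin{equation}\label{e8}
\int|z-\vr|^{\frac83}\D\nu(z)\le V^{\frac83}.
\end{equation}
Moreover, $VU\in L^1L^1$, because $\frac{3\Lambda}{5\alpha}+\frac8{5m}=\frac45+\frac{4-\Lambda}{5\alpha}<1$.

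\subsubsection{Renormalization}

We extend $\Ov{T_k}$ by $T_k(\vrB)$ and $\vu$ by $\vuB$ outside $\Omega$. For $t<0$ we extend $\Ov{T_k}$ by its initial value and $\vu$ by zero. Then \eqref{e5} holds across $\Gamma_{\rm in}$ and across $t=0$, with an integrable right--hand side. By DiPerna and Lions \cite{DL}, bounded solutions of such an equation are renormalized when the velocity is locally in $L^1W^{1,1}$. Subtracting the exterior part, we see that $\Ov{T_k}$ satisfies \eqref{w9} with the truncated data and the additional source $b'(\Ov{T_k})r_k$. Now
\[
|r_k|\le U\Big(\int_{\{z>k\}}T_k(z)^{\frac83}\D\nu(z)\Big)^{\frac38}\le U\big(V+\Ov{T_k}\big).
\]
The middle expression tends to zero a.e.\ by \eqref{e8}, and $b'$ has compact support. By dominated convergence, $b'(\Ov{T_k})r_k\to0$ in $L^1L^1$ as $k\to\infty$. Since $\Ov{T_k}\to\vr$ a.e., the limit density satisfies \eqref{w9}.

\subsubsection{Strong convergence}

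Let $b_k(z)=z\int_1^zT_k(y)y^{-2}\D y-c_kz$, where $c_k$ is chosen so that $b_k$ is constant for $z\ge3k$. This function is bounded and convex, and $zb_k'-b_k=T_k$. It is admissible in \eqref{w9}, as one sees by using $b_k(z+\ep)$ and letting $\ep\to0$. The defect $D_k=\Ov{b_k(\vr)}-b_k(\vr)$ is bounded and non-negative. For $\varphi$ as in \eqref{w9} it satisfies
\begin{equation}\label{e9}
\iint\varphi\Big(\Ov{T_k(\vr)\Div\vu}-T_k(\vr)\Div\vu\Big)=\iint D_k(\partial_t\varphi+\vu\cdot\Grad\varphi).
\end{equation}
We take
\[
\varphi=\psi(t)\big[1-(1-\zeta)\Psi(\ell/h)\big],
\]
where $\psi\in C^1_c[0,T)$ is non-increasing. The function $\zeta$ is of class $C^1$ in the collar and takes values in $[0,1]$, with $\zeta=0$ where $\vuB\cdot\Grad\ell\le\ep$ and $\zeta=1$ where $\vuB\cdot\Grad\ell\ge2\ep$. This choice is admissible, since $\Grad\ell=-\vc n$ on $\partial\Omega$.

We have $(1-\zeta)\vu\cdot\Grad\ell\le2\ep+|\vu-\vuB|$, and $h^{-1}\iint_{\{\ell<h\}}|\vu-\vuB|\to0$ by Hardy's inequality. The upper limit of the right--hand side of \eqref{e9} as $h\to0$ is therefore at most $C(k,\psi)\ep$. Letting $\ep\to0$ and using \eqref{e7}, we obtain
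\[
c\iint\frac{\psi}{\mu_*}V_k^{\frac83}\le\iint\psi\,\big(T_k(\vr)-\Ov{T_k}\big)\Div\vu .
\]
The integrand on the right tends to zero a.e.\ as $k\to\infty$, and by \eqref{e8} it is dominated by $\psi VU$. By Fatou's lemma, $\nu$ is a Dirac mass almost everywhere. Thus $\vr_\delta\to\vr$ in $L^1L^1$.

\subsection{Conclusion}

By equi--integrability, $p_\delta$ and $\vr_\delta e_\delta$ converge in $L^1L^1$ to $p(\vr,\vt)$ and $\vr e(\vr,\vt)$. The entropy $\vr_\delta s_\delta$ converges strongly in $L^{5/2}L^{5/4}$, so $\vr_\delta s_\delta\vu_\delta\to\vr s\vu$ weakly in $L^1L^1$ by \eqref{e2}. By Theorem \ref{TA}, the outflow traces converge weakly in $L^{5/3}$ with respect to the weight $|\vuB\cdot\vc n|$. The function $F_B$ is convex, since $F_B''=\partial_\vr p/\vr$, so the outflow integral in \eqref{w12} is weakly lower semi--continuous.

Together with \eqref{e3}, these facts allow us to pass to the limit in \eqref{w8}, \eqref{w10}, \eqref{w11}, and in \eqref{w12} for each fixed test temperature. The regularity required in Definition \ref{D} follows from the uniform bounds. This completes the proof of our main result.

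\begin{Theorem}[Global existence]\label{TE}
Let $\Omega\subset R^d$, $d=2,3$, be a bounded domain of class $C^3$. Let $p$, $e$, $s$ satisfy \eqref{w1}--\eqref{w3}, and let $\mu$, $\eta$, $\kappa$ satisfy \eqref{w5} with $0\le\Lambda\le1$ and either
\[
\beta\ge3,\quad \beta>5(1-\Lambda),\qquad\mbox{or}\qquad 2\le\beta<3,\quad 1-\Lambda\le\beta\,\frac{\beta-2}{\beta+2}.
\]
Then for every $T>0$ and all data satisfying \eqref{w7}, the problem \eqref{i1}--\eqref{i3} has a weak solution in $(0,T)\times\Omega$ in the sense of Definition \ref{D}. In particular, this holds for $\beta=3$ and $\frac25<\Lambda\le1$.
\end{Theorem}

\begin{Remark}[Weak--strong uniqueness]
For $\beta=3$ and $\frac12\le\Lambda\le1$, it is proved in \cite[Theorem 3.1]{CF} that a weak solution coincides with a classical solution with the same data as long as the latter exists. Theorem \ref{TE} provides global weak solutions for these very coefficients, with a general boundary temperature.
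\end{Remark}

\begin{Remark}[Remaining restrictions]\label{RL}
The strict inequality $\beta>5(1-\Lambda)$ comes from the compactness of the convective term, exactly as for an insulated fluid. The stronger condition for $\beta<3$ comes from Lemma \ref{L3}. We do not claim that either is optimal.

The Third law is used in an essential way through \eqref{a9}. Without it, $\vr s$ may contain the term $\vr\log\vt$, which is not bounded from below by a multiple of $-\vr$, and the proof of Lemma \ref{L3} fails. Whether global solutions exist in that case for a non-constant $\vtB$ is left open.
\end{Remark}

\end{document}
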